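\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\rH}{\tilde H}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{A local criterion for the connectivity of $h$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper bounds the connectivity of the $h$-complex of an arbitrary $H$-shelling in terms of the join decompositions of links in the shelled complex. For a graded poset of rank $n$ whose M\"obius function is nonzero on intervals of rank two, every such $h$-complex is $\lfloor (n-5)/3\rfloor$-connected. This answers Hersh's questions on supersolvable lattices and SL-shellable posets, and the bound is attained by every geometric lattice of rank at least three. We also extend the Edelman--Reiner conjecture from the symmetric group to all finite Coxeter groups and to the buildings of finite Chevalley groups. The dimensions with nonzero homology are determined by the domination number of the Coxeter diagram.
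\end{abstract}

\maketitle

\section{Introduction.}

Let $\Delta$ be a finite pure simplicial complex whose facets have $d$ vertices, and fix a shelling of $\Delta$. Write $f(\sigma)$ for the first facet containing a face $\sigma$. Among the faces with $f(\sigma)=F$ there is a unique minimal one, $r(F)$, and we put $r(\sigma)=r(f(\sigma))$. Edelman and Reiner \cite{ER} studied shellings with the property
\begin{equation}\tag{H}
\sigma\cap r(\tau)\subseteq r(\sigma)\qquad\text{whenever }\sigma\subseteq\tau\in\Delta .
\end{equation}
We call these \emph{$H$-shellings}. For an $H$-shelling the faces $r(F)$ form a subcomplex $\Gamma$, the \emph{$h$-complex}. (In \cite{He} the term $H$-shelling is used for this weaker conclusion; see \cite[Section 3]{BM} for both notions.) The face numbers of $\Gamma$ are the $h$-numbers of $\Delta$. Hence the reduced Euler characteristic of $\Gamma$ is, up to sign, the quantity appearing in the Charney--Davis conjecture \cite{CD}, and one would like to know in which dimensions $\Gamma$ has homology.

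Edelman and Reiner conjectured the answer for the Boolean algebra $B_n$. Hersh proved the vanishing half by discrete Morse theory, the other half being due to Reiner.

\begin{theorem}[Hersh \cite{He}]\label{hersh}
The $h$-complex of the standard shelling of $B_n$ is $\lfloor\frac{n-5}{3}\rfloor$-connected. For $n\ge3$, its reduced homology in dimension $i$ is nonzero exactly when $\frac{n-4}{3}\le i\le\frac{2n-5}{3}$.
\end{theorem}

Hersh asked whether the same connectivity bound holds for supersolvable lattices whose M\"obius function never vanishes, and whether there is any bound for SL-shellable posets with this property \cite[Questions 7.1 and 7.5]{He}. We know of no earlier result on either question.

Our main result applies to all $H$-shellings, and its hypothesis involves only $\Delta$. Put $\codim\sigma=d-|\sigma|$. By convention $(-1)$-connected means nonempty, and every space is $k$-connected for $k\le-2$.

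\begin{definition}
A subset $U$ of a face $\sigma$ \emph{splits off} $\sigma$ if there is a join decomposition
$$\lk_\Delta(\sigma-U)=\lk_\Delta(\sigma)*\mathop{\ast}_{u\in U}A_u$$
in which each $A_u$ is a $0$-dimensional complex containing $u$ and at least one other vertex. A \emph{splitting system of order $m$} assigns to each face $\sigma$ a simplicial complex $K(\sigma)$ such that
\begin{enumerate}
\item every face of $K(\sigma)$ splits off $\sigma$;
\item $K(\sigma)\subseteq K(\tau)$ whenever $\sigma\subseteq\tau$;
\item $K(\sigma)$ is $(m-2-\codim\sigma)$-connected.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Suppose $\Delta$ has a splitting system of order $m$, and let $\Gamma$ be the $h$-complex of any $H$-shelling of $\Delta$.
\begin{enumerate}
\item[(a)] For every $\rho\in\Gamma$, the link $\lk_\Gamma\rho$ is $(m-2-|\rho|)$-connected. Thus $\Gamma$ is $(m-2)$-connected, and its $(m-1)$-skeleton is homotopy Cohen--Macaulay.
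\item[(b)] If $\Delta$ is a sphere, then $\rH_{k-1}(\Gamma,\Z)=0$ unless $m\le k\le d-m$.
\end{enumerate}
\end{theorem}

Now let $P$ be a bounded graded poset of rank $n$, and let $\Delta(P)$ be the order complex of $P-\{\hat0,\hat1\}$. Call a rank $s$ \emph{movable} in a maximal chain $x_0<\dots<x_n$ if $0<s<n$ and $x_s$ is not the only element strictly between $x_{s-1}$ and $x_{s+1}$. Equivalently, $\mu(x_{s-1},x_{s+1})\neq0$.

\begin{theorem}\label{posets}
Let $\Gamma$ be the $h$-complex of any $H$-shelling of $\Delta(P)$, for instance the shelling given by an SL-labelling.
\begin{enumerate}
\item[(a)] If every maximal chain has at least $j$ movable ranks, then $\Gamma$ is $(\lceil j/3\rceil-2)$-connected. In particular, if $\mu$ is nonzero on all intervals of rank two, then $\Gamma$ is $\lfloor\frac{n-5}{3}\rfloor$-connected.
\item[(b)] If $\Delta(P)$ is a sphere, then $\rH_i(\Gamma,\Z)=0$ unless $\frac{n-4}{3}\le i\le\frac{2n-5}{3}$.
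\item[(c)] Let $n\ge3$, and let $P$ be a geometric lattice, or a supersolvable lattice with nowhere zero M\"obius function, with its standard labelling. Then $\rH_{\lfloor(n-2)/3\rfloor}(\Gamma,\Z)\ne0$, so the bound in (a) is attained.
\end{enumerate}
\end{theorem}

Part (a) answers both of Hersh's questions. It also applies when the M\"obius function has zeros. For the lattice of order ideals of a poset $Q$, one may take $j$ to be the jump number of $Q$. Part (b) applies to Bruhat intervals in finite Coxeter groups.

The fraction $1/3$ turns out to come from the Coxeter diagram of type $A$. A set $T$ of vertices \emph{dominates} a graph $D$ if every other vertex has a neighbor in $T$. Let $\dom(D)$ be the least size of a dominating set.

\begin{theorem}\label{coxeter}
Let $W$ be a finite Coxeter group of rank $d$ whose diagram $D$ has no isolated vertex.
\begin{enumerate}
\item[(a)] For the standard shelling of the Coxeter complex of $W$,
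$$\rH_{k-1}(\Gamma,\Z)\ne0\iff \dom(D)\le k\le d-\dom(D).$$
\item[(b)] For the standard shelling of the building of a finite Chevalley group with Weyl group $W$,
$$\rH_{k-1}(\Gamma,\Z)\ne0\iff \dom(D)\le k\le d.$$
\end{enumerate}
In both cases $\Gamma$ is $(\dom(D)-2)$-connected.
\end{theorem}

A path with $n-1$ vertices has domination number $\lceil\frac{n-1}3\rceil$, so Theorem \ref{hersh} is the case $W=S_n$. Our proof does not use it. Part (b) shows that the homology of the lattice of subspaces of $\mathbb F_q^n$ persists up to the top dimension. This rules out, for these lattices, the dual Morse function contemplated in \cite[Remark 7.4]{He}.

Section \ref{setup} reviews the shellings we use, and Section \ref{nonvanish} constructs nonzero homology classes. Section \ref{split} provides splitting systems. Section \ref{conn} proves Theorem \ref{main}(a), and Section \ref{dual} completes the proofs of the three theorems. Section \ref{open} lists some remaining problems.

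We construct no Morse matching on $\Gamma$. Instead we show that spheres of low dimension in $\Gamma$ can be pushed into a highly connected space assembled from the complexes $K(\sigma)$. The tool for this is the fiber lemma of Quillen \cite{Q}, in a form close to that of Bj\"orner, Wachs and Welker \cite{BWW}. The relation between domination and connectivity comes from work on independence complexes \cite{ABZ,Me}.

We use the following standard facts, for which see \cite{B3}. Order-preserving maps $g\le g'$ between posets are homotopic. The join of an $a$-connected and a $b$-connected complex is $(a+b+2)$-connected. A pure shellable complex of dimension $e$ is $(e-1)$-connected, and its links are shellable.

\section{The $h$-complexes of posets and buildings}\label{setup}

In any shelling the intervals $[r(F),F]$ partition $\Delta$, and $\sigma$ lies in the interval with $F=f(\sigma)$. Hence, for $v\in\sigma$,
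\begin{equation}\label{descent}
v\in r(\sigma)\iff v\notin f(\sigma-v),
\end{equation}
since both sides say that $f(\sigma-v)\ne f(\sigma)$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] A shelling satisfies {\rm(H)} if and only if $v\in r(F-w)$ for every facet $F$ and all distinct $v,w\in r(F)$.
\item[(b)] In an $H$-shelling, if $\sigma\subseteq\tau$, $\alpha\subseteq f(\sigma)$ and $\tau\cup\alpha\in\Delta$, then $\alpha\subseteq f(\tau)$.
\item[(c)] In an $H$-shelling, every subset $\rho$ of a face $r(\tau)$ satisfies $r(\rho)=\rho$. So $\Gamma$ is a subcomplex.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition in (a) is a special case of (H). Assuming it, we show $\sigma\cap r(F)\subseteq r(\sigma)$ for all $\sigma\subseteq F$, by induction on the position of the facet $F$. If $r(F)\subseteq\sigma$, then $r(\sigma)=r(F)$. Otherwise choose $w\in r(F)-\sigma$. The facet $F'=f(F-w)$ precedes $F$ and contains $\sigma$, so $\sigma\cap r(F)\subseteq\sigma\cap r(F')\subseteq r(\sigma)$. Taking $F=f(\tau)$ gives (H).

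For (b), let $v\in\alpha-\tau$. By \eqref{descent} we have $v\notin r(\sigma+v)$. So $v\notin r(\tau+v)$ by (H), and $v\in f(\tau)$ by \eqref{descent} again. Part (c) is (H) with $\sigma=\rho$.
\end{proof}

The next two families of $H$-shellings go back to \cite{ER}. We recall why they satisfy (H).

\subsection*{SL-labellings}
A labelling $\lambda$ of the cover relations of $P$ is an \emph{SL-labelling} \cite{B1} if each interval $[x,y]$ has a unique maximal chain with weakly increasing labels, and this chain has two further properties. Its first label is smaller than that of every other cover $x\lessdot z\le y$. Its last label is larger than that of every other cover $x\le z\lessdot y$.

The lexicographic order is then a shelling of $\Delta(P)$ in which $r(F)$ consists of the elements where $F$ has a descent. For $w\in r(F)$, passing from $F$ to $f(F-w)$ lowers the label just below $w$, raises the label just above $w$, and changes no other label. All other descents survive, so (H) holds by Lemma \ref{basic}(a).

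The \emph{standard labelling} of a supersolvable lattice with $M$-chain $e_0<\dots<e_n$ is $\lambda(x,y)=\min\{i: x\vee e_i\ge y\}$. It labels each maximal chain by a permutation of $[n]$ \cite{St}. The standard labelling of a geometric lattice, for any total order on the atoms, takes $\lambda(x,y)$ to be the least atom below $y$ and not below $x$. Both are SL-labellings \cite{B1,ER}. So is Dyer's labelling \cite{Dy} of a Bruhat interval in a finite Coxeter group. There the condition on last labels follows by reversing the reflection order and applying the anti-automorphism $u\mapsto w_0u$.

\subsection*{Buildings}
Let $\Delta$ be a finite building of type $(W,S)$, possibly the Coxeter complex; see \cite{AB}. Fix a chamber $c$, and let $w(F)\in W$ be the Weyl distance from $c$ to $F$. Let $\Des(w)=\{s\in S: w\alpha_s<0\}$, where the $\alpha_s$ are the simple roots. The \emph{standard shelling} orders chambers by the length of $w(F)$. In it, $r(F)$ is the face of $F$ of type $\Des(w(F))$ \cite{B2}.

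If $s,t\in\Des(w)$ are distinct, then $w$ has a reduced word ending in the longest element of $W_{\{s,t\}}$, so $s\in\Des(wt)$. Thus (H) holds by Lemma \ref{basic}(a).

Write $\Gamma(W)$ for the $h$-complex of the Coxeter complex, whose chambers we identify with the elements of $W$. For $I\subseteq S$, the faces $r(w)$ with $w\in W_I$ form a subcomplex $\Gamma(W_I)$. If no edge of the diagram joins the disjoint sets $I$ and $J$, then $\Gamma(W_{I\cup J})=\Gamma(W_I)*\Gamma(W_J)$. Let $w_T$ denote the longest element of $W_T$.

\section{Non-vanishing homology}\label{nonvanish}

Call a maximal face $\rho$ of $\Gamma$ \emph{essential} if it has nonzero coefficient in some cycle with complex coefficients. No boundary involves $\rho$, so $\rH_{|\rho|-1}(\Gamma,\Z)$ then has positive rank. This is the method Reiner used for the Boolean algebra \cite[Section 3]{He}, and case (i) below extends his cycles.

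\begin{lemma}\label{maximal}
Let $w\in W_I$ and $T=\Des(w)$, and suppose $r(w)\subseteq r(w')$. Then $w'=wu$ with $u\in W_{S-T}$, and no reduced word for $u$ contains a generator outside $I$ that is adjacent to $T$. In particular, if $r(w)$ is maximal in $\Gamma(W_I)$ and every generator outside $I$ is adjacent to $T$, then $r(w)$ is maximal in $\Gamma(W)$.
\end{lemma}

\begin{proof}
The chambers $w$ and $w'$ share their face of type $T$, so $u\in W_{S-T}$. Also $T\subseteq\Des(w')$. Let $u=s_1\cdots s_k$ be reduced and let $t\in T$. Then $s_i\alpha_t=\alpha_t+c_i\alpha_{s_i}$ with $c_i\ge0$, and
$$u\alpha_t=\alpha_t+\sum_i c_i\,s_1\cdots s_{i-1}\alpha_{s_i}.$$
All roots on the right are positive. Suppose that a generator $x\notin I$ adjacent to $t$ occurs in the word. Its first occurrence gives $\alpha_x$ a positive coefficient in $u\alpha_t$. Applying $w\in W_I$ preserves this coefficient. So $w'\alpha_t>0$, a contradiction.
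\end{proof}

Since $r(w_T)$ is maximal in $\Gamma(W_T)$, it is maximal in $\Gamma(W)$ whenever $T$ dominates $D$.

\begin{definition}
A \emph{piece} is a set $I\subseteq S$ with a set $T\subseteq I$ of \emph{marked} vertices, of one of the following two kinds.
\begin{enumerate}
\item[(i)] $I=T\sqcup\{p_t:t\in T\}$, the $p_t$ are pairwise nonadjacent, and $t$ is the only neighbor of $p_t$ in $T$.
\item[(ii)] $I$ is a path $a,b,c$, and $T=\{a,c\}$.
\end{enumerate}
A \emph{pattern} is a collection of disjoint, pairwise nonadjacent pieces such that each remaining vertex of $D$ is adjacent to a marked vertex.
\end{definition}

\begin{lemma}\label{pattern}
For each piece, $\Gamma(W_I)$ has an essential face $r(w)$ with $\Des(w)=T$. In case (i) one may take $w=w_T$. If $D$ has a pattern with $k$ marked vertices, then $\rH_{k-1}(\Gamma(W),\Z)$ has positive rank.
\end{lemma}

\begin{proof}
In case (i), $r(w_T)$ is maximal because $T$ dominates $I$. Let $v_t$ be the vertex of type $t$ of $w_T$, and let $v'_t$ be the vertex of type $p_t$ of $w_Tp_t$. For $U\subseteq T$, the element $w_T\prod_{t\in U}p_t$ has the descent $p_t$ for $t\in U$ and the descent $t$ for $t\in T-U$. Therefore $\{v_t':t\in U\}\cup\{v_t:t\in T-U\}$ is a face of $\Gamma(W_I)$. These faces form the boundary of a cross-polytope containing $r(w_T)$.

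In case (ii), let $N=|W_I|$. The Coxeter complex of $W_I$ is a $2$-sphere with $N/2+2$ vertices, of which $N/4$ have type $b$. It has $N/2$ edges of type $\{a,c\}$. Let $G$ be the graph induced by $\Gamma(W_I)$ on the vertices of types $a$ and $c$. Counting faces by the intervals $[r(F),F]$ shows that $G$ has $N/4$ vertices and $N/2-(N/4+2)+1=N/4-1$ edges. Lemma \ref{maximal}, applied to $a\in W_{\{a\}}$ and $c\in W_{\{c\}}$, shows that the edge $r(ac)$ is a component of $G$. The rest of $G$ has $N/4-2>0$ vertices and equally many edges, so it contains a circuit. Since $\Gamma(W_I)$ has only one triangle, some edge of this circuit is maximal.

For a pattern, take the join of these faces and of these cycles over all pieces. The resulting face is maximal in $\Gamma(W)$ by Lemma \ref{maximal}.
\end{proof}

\begin{proposition}\label{thin}
Let $W$ be irreducible of rank $d\ge2$, and let $\dom(D)\le k\le d/2$. Then at least one of $\rH_{k-1}(\Gamma(W),\Z)$ and $\rH_{d-k-1}(\Gamma(W),\Z)$ has positive rank.
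\end{proposition}

\begin{proof}
Write $\bullet$ for a marked vertex, $\circ$ for an unmarked vertex of a piece, and $\times$ for a remaining vertex. A \emph{word} is a concatenation of the strings
$${\circ}{\bullet}{\times},\qquad{\bullet}{\circ}{\bullet}{\times},\qquad{\times}{\bullet}{\circ}{\bullet}{\times}.$$
Every word is a pattern on a path, and it remains one if its last letter is deleted. Let $\epsilon\in\{0,1\}$ be the parity of $k$. A word with $k$ marks that uses the second string $b$ times and the third $c$ times has length $3k-2b-c$, subject only to $b+c\le k/2$. So words with $k$ marks exist in every length from $2k+\epsilon$ to $3k$.

If $D$ is a path, then $2k\le d\le3k$, and we use a word of length $d$ or $d+1$.

In type $D_d$, let $1,\dots,d-2$ be a path, with $d-1$ and $d$ attached to $d-2$. Counting neighbors gives $d\le3\dom(D)+1\le3k+1$. There are two constructions with $k$ marks. First, place a word on $1,\dots,d-1$ and put $\times$ at $d$. This works when
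\begin{equation}\label{first}
2k+\epsilon+1\le d\le3k+1 .
\end{equation}
Second, place a word on $1,\dots,d-3$ and put ${\bullet}{\circ}{\bullet}$ on $d-1,d-2,d$. This works when
\begin{equation}\label{second}
2k+\epsilon-1\le d\le3k-3 .
\end{equation}
Condition \eqref{first} covers $d\ge2k+2$, and also $d=2k+1$ with $k$ even. If $d=2k+1$ with $k$ odd, then \eqref{second} holds with $d-k$ in place of $k$. If $d=2k$ and $k\ge3$, then \eqref{second} holds. This leaves $d=4$, $k=2$. Here $\Gamma$ has face numbers $1,44,102,44,1$, so its reduced Euler characteristic is $-16$. Its single $3$-simplex is not a cycle, so $\rH_1$ has positive rank.

In type $E_d$, let $1,3,4,\dots,d$ be a path, with $2$ attached to $4$. No vertex dominates two of $1,2,6$, so $k\ge3$. For $E_6$, use the piece of kind (i) with $T=\{3,4,5\}$. For $E_7$ and $E_8$, put ${\bullet}{\circ}{\bullet}$ on $1,3,4$ and $\times$ on $2$ and $5$. On the remaining vertices put ${\circ}{\bullet}$ for $E_7$, and either ${\circ}{\bullet}{\times}$ or ${\bullet}{\circ}{\bullet}$ for $E_8$.
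\end{proof}

For thick buildings a single construction suffices. It uses a generic character of the unipotent group, as in the Gelfand--Graev representation.

\begin{proposition}\label{thick}
Let $\Delta$ be the building of a finite Chevalley group. If $T$ dominates $D$, then $\rH_{|T|-1}(\Gamma,\Z)$ has positive rank.
\end{proposition}

\begin{proof}
The map $F\mapsto w(F)$ extends to a type-preserving simplicial map onto the Coxeter complex, and this map sends $r(F)$ to $r(w(F))$. Since $r(w_T)$ is maximal in $\Gamma(W)$, the face $r(F)$ is maximal in $\Gamma$ whenever $w(F)=w_T$.

Let $B$ be the Borel subgroup fixing $c$. Let $U_T$ be the subgroup generated by the root groups $U_\alpha$ for the positive roots $\alpha$ of $W_T$. It acts simply transitively on the chambers with $w(F)=w_T$, one of which is $F_0=w_TB$. By the commutator formula, $U_T$ maps onto the product of its simple root groups. So it has a complex linear character $\chi$ that is nontrivial on each of them. Orient faces by a fixed order on types, and put
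$$z=\sum_{u\in U_T}\chi(u)\,r(uF_0).$$
For $t\in T$, the root $\alpha=-w_T\alpha_t$ is a simple root of $W_T$, and $w_T^{-1}U_\alpha w_T=U_{-\alpha_t}$. Hence $U_\alpha$ fixes every vertex of $F_0$ whose type is not $t$. The terms of $\partial z$ that omit type $t$ therefore cancel along each coset $uU_\alpha$. So $z$ is a cycle and $r(F_0)$ is essential.
\end{proof}

\begin{proposition}\label{lattice}
Theorem \ref{posets}(c) holds.
\end{proposition}

\begin{proof}
We first find a Boolean sublattice $\{X_A:A\subseteq[n]\}$ of $P$ and labels $b_1<\dots<b_n$ such that $\lambda(X_A,X_{A+i})=b_i$ and the following holds.
\begin{quote}
$(*)$ Let $A\subset A'$ and $A'-A=\{i_1<\dots<i_k\}$, with $k\ge2$. In the interval $[X_A,X_{A'}]$ of $P$, each atom $y\ne X_{A+i_1}$ has $\lambda(X_A,y)\ge b_{i_2}$, and each coatom $y\ne X_{A'-i_k}$ has $\lambda(y,X_{A'})\le b_{i_{k-1}}$.
\end{quote}

In the supersolvable case, $\mu(\hat0,\hat1)\ne0$ gives a maximal chain with labels $n,\dots,1$. Together with the $M$-chain it generates a distributive lattice containing both an increasing and a decreasing chain. This lattice is Boolean, with $b_i=i$. Every label in $[X_A,X_{A'}]$ lies in $A'-A$, so $(*)$ follows from the SL property.

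In the geometric case, let $b_1<\dots<b_n$ be the lexicographically first basis of atoms, and let $X_A=\bigvee_{i\in A}b_i$. An atom of $P$ that precedes $b_i$ and lies below $X_{A'}$ must lie below $X_{[i-1]}\wedge X_{A'}=X_{[i-1]\cap A'}$. This gives the labels and the first half of $(*)$. For the second half, a coatom $y\ne X_{A'-i_k}$ fails to lie above one of $b_{i_1},\dots,b_{i_{k-1}}$.

It follows that $\Gamma(S_n)$ is a subcomplex of $\Gamma$. Put $m=\lceil\frac{n-1}3\rceil$. Mark the path with $n-1$ vertices by whichever of
$$({\circ}{\bullet}{\times})^m,\qquad({\circ}{\bullet}{\times})^{m-1}{\circ}{\bullet},\qquad({\circ}{\bullet}{\times})^{m-2}{\circ}{\bullet}{\bullet}{\circ}$$
has the right length. The marked set $T$ is dominating and has size $m$. With the vertices $\circ$ it forms a piece of kind (i). By Lemma \ref{pattern}, $r(w)$ lies in a cycle for $w=w_T$. It remains to show that $r(w)$ is maximal in $\Gamma$.

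Put $y_s=X_{\{w(1),\dots,w(s)\}}$. Let $F=(x_0<\dots<x_n)$ be a maximal chain of $P$ with $r(w)\subseteq r(F)$. For each $t\in T$ we have $x_t=y_t$, the chain $F$ has a descent at $t$, and $w(t)=w(t+1)+1$. The SL property, applied to the intervals between consecutive ranks in $T\cup\{0,n\}$, gives
$$b_{w(t+1)}\le\lambda(x_t,x_{t+1})<\lambda(x_{t-1},x_t)\le b_{w(t)} .$$
If $t+1\in[n-1]-T$, then $w(t)\le w(t+2)$, so $(*)$ forces $x_{t+1}=y_{t+1}$. If $t-1\in[n-1]-T$, then $w(t+1)\ge w(t-1)$, so $(*)$ forces $x_{t-1}=y_{t-1}$. As $T$ is dominating, $F$ is the chain $y_0<\dots<y_n$. Thus $r(w)$ is essential, and its dimension is $m-1=\lfloor\frac{n-2}3\rfloor$.
\end{proof}

\section{Splitting systems}\label{split}

Let $\Ind(G)$ be the complex of independent sets of a graph $G$. Let $N[J]$ denote a vertex set $J$ together with all its neighbors. The following lemma is known \cite{ABZ,En,Me}, and we include its short proof.

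\begin{lemma}\label{chordal}
If $G$ is chordal, then $\Ind(G)$ is $(\dom(G)-2)$-connected.
\end{lemma}

\begin{proof}
We may assume $G$ is nonempty. Choose a vertex $v$ whose neighbors $u_1,\dots,u_k$ form a clique. Each face outside the star of $v$ contains exactly one $u_i$, and the link of $u_i$ lies in that star. Contracting the star shows that $\Ind(G)$ is homotopy equivalent to the wedge of the suspensions of the complexes $\Ind(G-N[u_i])$. Since $\dom(G-N[u_i])\ge\dom(G)-1$, induction applies.
\end{proof}

\begin{proposition}\label{systems}
The following complexes have splitting systems of the stated order.
\begin{enumerate}
\item[(a)] $\Delta(P)$, if each maximal chain has at least $j$ movable ranks: order $\lceil j/3\rceil$.
\item[(b)] A finite building with diagram $D$: order $\dom(D)$.
\item[(c)] The complex of dissections of a convex $(d+3)$-gon: order $\lceil d/5\rceil$.
\end{enumerate}
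\end{proposition}

\begin{proof}
In each case we take $K(\sigma)=\Ind(G_\sigma)$ for a chordal graph $G_\sigma$ whose vertex set is contained in $\sigma$. For $\sigma\subseteq\tau$, the graph $G_\sigma$ will be an induced subgraph of $G_\tau$. By Lemma \ref{chordal}, it suffices to check that independent sets split off $\sigma$ and that $\dom(G_\sigma)\ge m-c$, where $m$ is the stated order and $c=\codim\sigma$.

(a) Let $x\in\sigma$ be a vertex of $G_\sigma$ if its neighbors in the chain $\sigma\cup\{\hat0,\hat1\}$ bound an interval of rank two with at least two middle elements. Join vertices of consecutive ranks. Independent sets split off, since the link of a chain is the join of the open intervals between its elements. Extend $\sigma$ to a maximal chain. Each of the $c$ ranks missing from $\sigma$ excludes at most three movable ranks, so $G_\sigma$ has at least $j-3c$ vertices. It is a union of paths, so $\dom(G_\sigma)\ge j/3-c$.

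(b) Let $J$ be the set of types missing from $\sigma$. Take $G_\sigma=D-N[J]$, identifying the vertices of $\sigma$ with their types. This is a forest, and $\dom(G_\sigma)\ge\dom(D)-c$. If $U$ is independent, then $\lk(\sigma-U)$ is a building whose diagram is the subdiagram on $J$ together with $|U|$ isolated vertices. It is therefore the required join.

(c) Let the vertices of $G_\sigma$ be the diagonals of $\sigma$ that separate two triangles. Join two of them if they bound a common triangle. This is the line graph of a forest, so it is chordal, and its degrees are at most $4$. Deleting an independent set creates distinct quadrilaterals, so independent sets split off. The cells of $\sigma$ that are not triangles have at most $4c$ sides in total. Hence $G_\sigma$ has at least $d-5c$ vertices, and $\dom(G_\sigma)\ge d/5-c$.
\end{proof}

Next we show how a set that splits off produces a face of $\Gamma$. Fix an $H$-shelling and a total order on the vertices of $\Delta$. Suppose $U$ splits off $\sigma$. For $u\in U$, let $b_u$ be the unique vertex of $A_u$ in $f(\sigma-U)$. Let $u^+$ be the least vertex of $A_u-b_u$, and put $U^+=\{u^+:u\in U\}$.

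For any facet $F\supseteq\sigma$ we have $A_u=\lk(F-u)$, and $f(F-u)=F-u+b_u$ by Lemma \ref{basic}(b). So $u^+$ can be computed from $u$ and any one facet containing $\sigma$. In particular,
\begin{equation}\label{stable}
\text{$u^+$ does not depend on $U$, and is unchanged when $\sigma$ is enlarged.}
\end{equation}

\begin{lemma}\label{raise}
If $\rho\subseteq r(\tau)$ and $U$ splits off $\tau-\rho$, then $U^+$ is disjoint from $\rho$, and $\rho\cup U^+\in\Gamma$.
\end{lemma}

\begin{proof}
Put $\sigma=\tau-\rho$ and $\eta=\sigma-U$. Then $\lk\eta$ is the join of $\lk\sigma$ and the $A_u$, and $\rho\in\lk\sigma$. So $U^+$ is disjoint from $\rho$, and $\tau^+=\eta\cup\rho\cup U^+$ is a face. We show that $\rho\cup U^+\subseteq r(\tau^+)$, which suffices by Lemma \ref{basic}(c). Note that a facet containing $\eta$ consists of $\eta$, one facet of $\lk\sigma$, and one vertex of each $A_u$.

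Let $u\in U$. Since $b_u\in f(\eta)$, Lemma \ref{basic}(b) gives $b_u\in f(\tau^+-u^+)$. That facet therefore omits $u^+$, and $u^+\in r(\tau^+)$ by \eqref{descent}.

Let $v\in\rho$, and let $G$ be the facet of $\lk\sigma$ contained in $f(\eta\cup(\rho-v))$. By Lemma \ref{basic}(b), $G$ is contained in both $f(\tau-v)$ and $f(\tau^+-v)$. Since $v\in r(\tau)$, the first of these omits $v$, so $v\notin G$. Then the second also omits $v$, so $v\in r(\tau^+)$.
\end{proof}

\section{Connectivity of the $h$-complex}\label{conn}

We will apply the following version of the fiber lemma \cite{Q,BWW} twice.

\begin{lemma}\label{fiber}
Let $q:X\to Y$ be an order-preserving map of finite posets. If the join $Y_{<y}*q^{-1}(Y_{\ge y})$ is $k$-connected for every $y\in Y$, then $q$ is a $(k+1)$-connected map. In particular, every map $S^i\to Y$ with $0\le i\le k+1$ factors through $q$ up to homotopy. If $Y$ is contractible, then $X$ is $k$-connected.
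\end{lemma}

\begin{proof}
Order $M=X\sqcup Y$ by keeping the given orders and declaring $y<x$ whenever $y\le q(x)$. Extending $q$ by the identity on $Y$ gives a deformation retraction of $M$ onto $Y$. Build $M$ from $X$ by adding the elements of $Y$ in the order of a linear extension. Adding $y$ attaches a cone along $Y_{<y}*q^{-1}(Y_{\ge y})$. So the pair $(M,X)$ is $(k+1)$-connected.
\end{proof}

Let $K$ be a splitting system of order $m$. For $\rho\in\Gamma$, possibly empty, define
$$E_\rho=\{(\tau,U):\ \tau\in\Delta,\ \ \rho\subseteq r(\tau),\ \ \emptyset\ne U\in K(\tau-\rho)\}.$$
Order this set by $(\tau,U)\le(\tau',U')$ if $\tau\supseteq\tau'$ and $U\subseteq U'$. Lemma \ref{Erho} below will show that $E_\rho$ is $(m-2-|\rho|)$-connected.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Fix $\rho_0\in\Gamma$ and put $k=m-2-|\rho_0|$. We may assume $k\ge-1$. The link of $\rho_0$ is homeomorphic to the order complex of $\Lambda=\{\rho\in\Gamma:\rho\supsetneq\rho_0\}$. Let
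$$E=\{(\rho,\tau,U):\ \rho\in\Lambda,\ (\tau,U)\in E_\rho\},$$
where $(\rho,\tau,U)\le(\rho',\tau',U')$ if $\rho\subseteq\rho'$, $\tau\supseteq\tau'$ and $U\subseteq U'$. Let $p:E\to\Lambda$ be the projection. The monotonicity of $K$ gives $E_{\rho'}\subseteq E_\rho$ whenever $\rho\subseteq\rho'$.

We first show that $p$ is $k$-connected. The map $(\rho',\tau,U)\mapsto(\rho,\tau,U)$ is a deformation retraction of $p^{-1}(\Lambda_{\ge\rho})$ onto a copy of $E_\rho$. So this fiber is $(m-2-|\rho|)$-connected. The poset $\Lambda_{<\rho}$ is a sphere of dimension $|\rho|-|\rho_0|-2$. The join of the two is thus $(k-1)$-connected, since
$$(m-2-|\rho|)+(|\rho|-|\rho_0|-3)+2=k-1 .$$
Lemma \ref{fiber} now applies.

Next we show that $p$ factors through $E_{\rho_0}$ up to homotopy. Define
\begin{align*}
p^+&:E\to\Lambda, &(\rho,\tau,U)&\mapsto\rho\cup U^+,\\
e&:E\to E_{\rho_0}, &(\rho,\tau,U)&\mapsto(\tau,U),\\
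g&:E_{\rho_0}\to\Lambda, &(\tau,U)&\mapsto\rho_0\cup U^+ .
\end{align*}
Here $U^+$ is computed at $\tau-\rho$ for $p^+$ and at $\tau-\rho_0$ for $g$. Both maps take values in $\Lambda$ by Lemma \ref{raise}. By \eqref{stable} they are order-preserving, and
$$p\le p^+\ge g\circ e .$$
Hence $p$ is homotopic to $g\circ e$.

The poset $E_{\rho_0}$ is $k$-connected. In particular it is nonempty, so $\Lambda$ is nonempty. For $0\le i\le k$, any map $S^i\to\Lambda$ factors up to homotopy through $p$, and hence through $E_{\rho_0}$. It is therefore null-homotopic, and $\Lambda$ is $k$-connected.
\end{proof}

\begin{lemma}\label{Erho}
For each $\rho\in\Gamma$, the poset $E_\rho$ is $(m-2-|\rho|)$-connected.
\end{lemma}

\begin{proof}
Let $Y=\{\tau\in\Delta:\rho\subseteq r(\tau)\}$. This is the union of the intervals $[r(F),F]$ over the facets $F$ with $\rho\subseteq r(F)$. If $\tau\in Y$ and $\rho\subseteq\tau'\subseteq\tau$, then $\tau'\in Y$ by (H). So $L=\{\tau-\rho:\tau\in Y\}$ is a pure simplicial complex whose facets have $d-|\rho|$ vertices.

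The order inherited from $\Delta$ is a shelling of $L$. Indeed, let $F\in Y$ be a facet and let $\rho\subseteq\tau\subseteq F$. Then $f(\tau)\in Y$, and $f(\tau)=F$ if and only if $r(F)\subseteq\tau$. So $r(F)-\rho$ is the unique minimal new face of $F-\rho$.

Order $Y$ by reverse inclusion. It has the greatest element $\rho$, so it is contractible. Let $q:E_\rho\to Y$ be the projection. Fix $\tau\in Y$ and put $c=\codim\tau$.

The poset $Y_{<\tau}$ is dual to the poset of nonempty faces of $\lk_L(\tau-\rho)$. This link is shellable of dimension $c-1$, so it is $(c-2)$-connected. The fiber $q^{-1}(Y_{\ge\tau})$ consists of the pairs $(\tau',U)\in E_\rho$ with $\tau'\subseteq\tau$. Since $K(\tau'-\rho)\subseteq K(\tau-\rho)$, the map $(\tau',U)\mapsto(\tau,U)$ is a deformation retraction of this fiber onto the poset of nonempty faces of $K(\tau-\rho)$. So the fiber is $(m-2-c-|\rho|)$-connected.

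The join of $Y_{<\tau}$ with the fiber is therefore $(m-2-|\rho|)$-connected, and Lemma \ref{fiber} finishes the proof.
\end{proof}

\section{Vanishing homology and the reversed shelling}\label{dual}

The Alexander duality theorem of Edelman and Reiner \cite[Theorem 4.14]{ER} identifies $\Gamma$ with its own dual when a suitable involution is present. We need the underlying statement without an involution, so we give a proof. Recall that a shellable sphere is a PL sphere, as are its links.

\begin{proposition}\label{duality}
Let $\Delta$ be a sphere with an $H$-shelling. The reversed order is also an $H$-shelling, with minimal faces $r'(F)=F-r(F)$. Its $h$-complex $\Gamma'$ satisfies
$$\rH^i(\Gamma,\Z)\cong\rH_{d-2-i}(\Gamma',\Z).$$
\end{proposition}

\begin{proof}
The facets containing a face $\sigma$ give a shelling of the sphere $\lk\sigma$, with minimal faces $r(F)-\sigma$. Exactly one of them satisfies $r(F)\supseteq F-\sigma$, namely the last. So $F$ is the last facet containing $\sigma$ if and only if $F-r(F)\subseteq\sigma\subseteq F$. Thus the reversed order is a shelling with the stated minimal faces.

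The link of a face of codimension two is a polygon. The condition of Lemma \ref{basic}(a) says exactly that the first and last edges of each such polygon are disjoint. This condition is preserved by reversal.

Put $a(\sigma)=\sigma-r(\sigma)$. By (H), this is an order-preserving map from the poset $\Delta-\Gamma$ to the poset of nonempty faces of $\Gamma'$. For such a face $\alpha$, the fiber
$$\Phi=\{\sigma:\alpha\subseteq a(\sigma)\}$$
is the disjoint union of the intervals $[r(F)\cup\alpha,F]$ over the facets with $\alpha\subseteq r'(F)$. Exactly one of these intervals is a singleton, the one with $r'(F)=\alpha$. In each of the others, match the faces in pairs by adding or removing one fixed vertex. The combined matching is acyclic, because $\sigma\mapsto f(\sigma)$ is order-preserving.

Since $\Phi$ is an upper set of nonempty faces, their dual cells form a regular CW complex homeomorphic to the order complex of $\Phi$. The matching leaves only one cell unmatched, a vertex. So $\Phi$ is contractible \cite{Fo}. By Quillen's fiber lemma \cite{Q}, the poset $\Delta-\Gamma$ is homotopy equivalent to $\Gamma'$. Its order complex is a deformation retract of the complement of $\Gamma$ in the $(d-1)$-sphere $\Delta$. Alexander duality gives the isomorphism.
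\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
A splitting system does not depend on the shelling, so both $\Gamma$ and $\Gamma'$ are $(m-2)$-connected. By Proposition \ref{duality}, $\rH^i(\Gamma,\Z)=0$ for all $i\ge d-m$. By universal coefficients, the same holds for $\rH_i(\Gamma,\Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{posets}]
Part (a) follows from Theorem \ref{main}(a) and Proposition \ref{systems}(a), since $\lceil\frac{n-1}3\rceil-2=\lfloor\frac{n-5}3\rfloor$. In a sphere every rank is movable, so (b) follows from Theorem \ref{main}(b) with $d=n-1$ and $m=\lceil d/3\rceil$. Part (c) is Proposition \ref{lattice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coxeter}]
The connectivity and vanishing statements follow from Theorem \ref{main} and Proposition \ref{systems}(b). There are dominating sets of every size from $\dom(D)$ to $d$, so Proposition \ref{thick} completes (b).

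For (a), note that $\Des(w_0w)=S-\Des(w)$, so left multiplication by $w_0$ carries $\Gamma'$ to $\Gamma$. Hence $\rH_{k-1}(\Gamma,\Z)$ and $\rH_{d-k-1}(\Gamma,\Z)$ have equal rank. If $W$ is irreducible, Proposition \ref{thin} shows that this rank is positive throughout the stated range.

In general, $\Gamma(W)$ is the join of the $h$-complexes of the irreducible factors. Both $d$ and $\dom(D)$ are additive over the factors. The range for each factor is nonempty, since at most half the vertices are needed to dominate a graph without isolated vertices. The K\"unneth formula finishes the proof.
\end{proof}

\section{Possible generalizations}\label{open}

Theorem \ref{main} is not limited to balanced complexes. For example, consider a linear functional that orients the associahedron as the Tamari lattice. It shells the complex of dissections, and the source and sink of each $2$-face are nonadjacent. By the criterion in the proof of Proposition \ref{duality}, this is an $H$-shelling. Its $h$-complex is $(\lceil d/5\rceil-2)$-connected by Proposition \ref{systems}(c).

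\begin{question}
What are the largest orders of splitting systems for cluster complexes and flag nested set complexes? For which of them is the resulting bound attained?
\end{question}

Connectivity cannot in general be strengthened to a description of $\Gamma$ as a wedge of spheres, even for supersolvable geometric lattices.

\begin{example}
In the lattice of subspaces of $\mathbb F_2^4$, the triangles of $\Gamma$ are the $64$ flags opposite the base flag. They span a complex with $96$ edges and $32$ vertices, whose vertex links are cycles of length $4$ or $8$. This is a closed surface of Euler characteristic $0$. The rest of $\Gamma$ consists of vertices and edges, so some component of $\Gamma$ has a fundamental group that is not free.
\end{example}

If a sphere with $d=2m$ has a splitting system of order $m$, then Theorem \ref{main} puts all the homology of $\Gamma$ in the middle dimension. This explains the sign of the Charney--Davis quantity topologically. By Theorem \ref{coxeter}, the irreducible Coxeter groups of even rank whose standard shelling has this concentration are the dihedral groups, $A_4$, $B_4$, $F_4$, $H_4$ and $E_6$. Our vanishing theorems hold for every $H$-shelling, but the cycles of Section \ref{nonvanish} use the standard ones.

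\begin{question}
Does the Boolean algebra of large odd rank have some other $H$-shelling whose $h$-complex has homology only in the middle dimension?
\end{question}

\begin{thebibliography}{99}

\bibitem{AB} P. Abramenko and K. S. Brown, \emph{Buildings: Theory and Applications}, Springer, 2008.

\bibitem{ABZ} R. Aharoni, E. Berger and R. Ziv, A tree version of K\"onig's theorem, \emph{Combinatorica} 22 (2002), 335--343.

\bibitem{BM} A. Berget and D. Morales, The augmented external activity complex of a matroid, arXiv:2401.17470.

\bibitem{B1} A. Bj\"orner, Shellable and Cohen--Macaulay partially ordered sets, \emph{Trans. Amer. Math. Soc.} 260 (1980), 159--183.

\bibitem{B2} A. Bj\"orner, Some combinatorial and algebraic properties of Coxeter complexes and Tits buildings, \emph{Adv. Math.} 52 (1984), 173--212.

\bibitem{B3} A. Bj\"orner, Topological methods, in \emph{Handbook of Combinatorics}, Elsevier, 1995, 1819--1872.

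\bibitem{BWW} A. Bj\"orner, M. L. Wachs and V. Welker, Poset fiber theorems, \emph{Trans. Amer. Math. Soc.} 357 (2005), 1877--1899.

\bibitem{CD} R. Charney and M. Davis, The Euler characteristic of a nonpositively curved, piecewise Euclidean manifold, \emph{Pacific J. Math.} 171 (1995), 117--137.

\bibitem{Dy} M. J. Dyer, Hecke algebras and shellings of Bruhat intervals, \emph{Compositio Math.} 89 (1993), 91--115.

\bibitem{ER} P. H. Edelman and V. Reiner, $h$-shellings and $h$-complexes, \emph{Adv. Math.} 106 (1994), 36--64.

\bibitem{En} A. Engstr\"om, Complexes of directed trees and independence complexes, \emph{Discrete Math.} 309 (2009), 3299--3309.

\bibitem{Fo} R. Forman, Morse theory for cell complexes, \emph{Adv. Math.} 134 (1998), 90--145.

\bibitem{He} P. Hersh, Connectivity of $h$-complexes, \emph{J. Combin. Theory Ser. A} 105 (2004), 111--126. Numbering follows arXiv:math/0311271.

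\bibitem{Me} R. Meshulam, Domination numbers and homology, \emph{J. Combin. Theory Ser. A} 102 (2003), 321--330.

\bibitem{Q} D. Quillen, Homotopy properties of the poset of nontrivial $p$-subgroups of a group, \emph{Adv. Math.} 28 (1978), 101--128.

\bibitem{St} R. P. Stanley, Supersolvable lattices, \emph{Algebra Universalis} 2 (1972), 197--217.

\end{thebibliography}

\end{document}
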